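\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vV}{{\bf V}}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\pp}{\mathsf p}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\pf}{{\noindent\it Proof.~}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}

\title{Uniqueness and Non-Uniqueness of Weak Solutions\\ for the Compressible Two-Fluid Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Stokes system for two compressible fluids with a common velocity and a common pressure, for which Bresch, Mucha and Zatorska constructed finite-energy weak solutions. We show that finite mass is enough for global existence. We then prove uniqueness when the $L^q$ norms of the initial pressure grow at most like $e^{cq}$, for a small $c>0$. This class is much larger than that of Yudovich, and the gain comes from a bound on the strain along trajectories of a gradient field. Finally, we show that finite energy does not imply uniqueness: for an open set of adiabatic exponents, we construct two finite-energy solutions with the same initial data and no external force.
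\end{abstract}

\section{Introduction}
Averaged models of multi-fluid flows describe each fluid by its density and its volume fraction. We consider the model in which two barotropic fluids share their velocity and their pressure, and inertia is neglected:
\begin{subequations}\label{spec}
\begin{align}
&\pt(\alpha^\pm\vr^\pm)+\Div(\alpha^\pm\vr^\pm\vu)=0,\\
&-\mu\Delta\vu-(\lambda+\mu)\nabla\Div\vu+\nabla p={\bf 0},\qquad \textstyle\int_{\T^d}\vu\,dx={\bf 0},\\
&\alpha^++\alpha^-=1,\qquad p=a^+(\vr^+)^{\gamma^+}=a^-(\vr^-)^{\gamma^-}.
\end{align}
\end{subequations}
Here $\T^d=\R^d/\mathbb Z^d$, $d=2,3$, $\mu>0$, $\lambda+2\mu>0$, $a^\pm>0$, and the exponents $\gamma^\pm>1$ are different. After rescaling and relabelling we may assume that $a^\pm=\lambda+2\mu=1$ and $\gamma^+<\gamma^-$.

Put $U=(R,Q)=(\alpha^+\vr^+,\alpha^-\vr^-)$ and $|U|=R+Q$. The pressure $p=\pp(U)$ is determined by
\begin{equation}\label{law}
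R\,p^{-1/\gamma^+}+Q\,p^{-1/\gamma^-}=1,\qquad \pp(0)=0,
\end{equation}
and is comparable to $R^{\gamma^+}+Q^{\gamma^-}$. With $\{p\}$ the mean of $p$, system \eqref{spec} becomes
\begin{equation}\label{S}
\pt U+\Div(U\otimes\vu)=0,\qquad \vu=\nabla\Delta^{-1}(p-\{p\}),\qquad U|_{t=0}=U_0 .
\end{equation}
One recovers $\vr^\pm=p^{1/\gamma^\pm}$ and $\alpha^+=R/\vr^+$, with the convention $\alpha^\pm=1/2$ in vacuum. We write $p_0=\pp(U_0)$ and say that $U_0$ has \emph{finite energy} if $p_0\in L^1(\T^d)$.

{\sc D. Bresch}, {\sc P. B. Mucha} and {\sc E. Zatorska} \cite[Theorems 1.1 and 1.2]{BMZ} proved that, for finite-energy data with positive masses and for any $T>0$, system \eqref{S} has a distributional solution with
\begin{equation}\label{class}
(R,Q)\in C([0,T];L^{\gamma^+}\times L^{\gamma^-}),\quad p\in L^2((0,T)\times\T^d),\quad \vu\in L^2(0,T;H^1).
\end{equation}
We ask whether the energy assumption is needed and whether the solution is unique.

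By a \emph{weak solution} we mean a nonnegative $U\in C([0,\infty);L^1(\T^d))$ with $U(0)=U_0$ and $p\in L^2_{loc}((0,\infty)\times\T^d)$, which satisfies \eqref{S} in ${\cal D}'((0,\infty)\times\T^d)$. Our first result removes the energy assumption.

\begin{thm}\label{T1}
For every nonnegative $U_0\in L^1(\T^d)$ there exists a weak solution. Moreover:
\begin{itemize}
\item[(i)] Every weak solution satisfies $\|p(t)\|_{L^\infty}\le C(1+1/t)$, where $C$ depends only on $\gamma^\pm$ and $\|U_0\|_{L^1}$.
\item[(ii)] If $U_0$ has finite energy, every weak solution satisfies \eqref{class} for all $T$.
\item[(iii)] If $U^n$ are weak solutions and $U_0^n\to U_0$ in $L^1$, then a subsequence converges in $C([0,T];L^1)$, for all $T$, to a weak solution with data $U_0$.
\end{itemize}
\end{thm}

The two main results concern uniqueness.

\begin{thm}\label{T2}
There is $c_*=c_*(d,\gamma^\pm)>0$ such that the weak solution is unique whenever
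\begin{equation}\label{cond}
\liminf_{q\to\infty}\frac1q\log\|p_0\|_{L^q(\T^d)}<c_* .
\end{equation}
It is also unique for a dense $G_\delta$ set of nonnegative data in $L^{\gamma^+}\times L^{\gamma^-}$.
\end{thm}

\begin{thm}\label{T3}
There is $\ep_0>0$ with the following property. If $d=2,3$ and
$$0<\gamma^--1<\ep_0,\qquad 0<\gamma^+-1<\ep_0(\gamma^--1),$$
then there are finite-energy data, with positive masses and bounded outside any neighbourhood of a point (of a line, if $d=3$), for which \eqref{S} has two different solutions in the class \eqref{class}.
\end{thm}

\begin{rmk}
Condition \eqref{cond} holds if $\exp(N\log^2(1+|U_0|))\in L^1$ for a sufficiently large $N$. It allows vacuum, discontinuities, and singularities such as $\exp(|\log|x||^{b})$ with $b<1/2$. By Theorem \ref{T1}(iii), the solution depends continuously on the data at every point of uniqueness.
\end{rmk}

\begin{rmk}
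Theorem \ref{T3} shows that uniqueness cannot be added to the theorem of \cite{BMZ} without a further hypothesis. We do not settle uniqueness for all finite-energy data with other exponents, nor for $p_0\in L^q$ with a large finite $q$.
\end{rmk}

We now compare these statements with earlier work.

\medskip
\noindent{\bf Mono-fluid systems.} The semi-stationary Stokes system for one fluid, including its regularizing effect on the density, is treated by {\sc P.-L. Lions} \cite[Chapter 8]{Lions}. {\sc M. Szlenk} \cite{Sz} proved uniqueness for bounded densities, by showing first that the Lagrangian density is unique and then comparing the flows. We use the same two steps. For bounded densities in the planar Navier--Stokes system, see \cite{PV}.

The usual way to reach unbounded data is that of {\sc V. Yudovich} \cite{Yu}. His condition allows $L^q$ norms of order $\log q$, but no positive power of $q$. The passage to \eqref{cond} rests on Proposition \ref{P:stab}, whose proof also uses a local form of an estimate of {\sc G. Loeper} \cite{Lo}.

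For $\gamma=1$ the mono-fluid system is the repulsive Newtonian aggregation equation. The bound $1/t$ and the relaxation to an expanding disc are known for that equation \cite{BLL,SV}, and they motivate Section \ref{S:non}. Scale-invariant singular data were used as a source of non-uniqueness by {\sc H. Jia} and {\sc V. \v Sver\'ak} \cite{JS} and by {\sc M. Vishik} \cite{Vi}. Our data are of this kind, but we use a nonlinear mechanism with two stable states in place of an unstable eigenvalue.

\medskip
\noindent{\bf Systems with two continuity equations.} With inertia, finite-energy solutions were constructed in \cite{VWY} for an additive pressure, and in \cite{NP,Wen} for the closure \eqref{law}, under restrictions on the exponents. For that model, weak--strong uniqueness is proved in \cite{LLPZ} and stability of equilibria is studied in \cite{VZ}. We know of no earlier uniqueness or non-uniqueness theorem for \eqref{spec} with rough, unbounded data.

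\medskip
The proofs form two parts.

\smallskip
\noindent{\bf Part I.} Section \ref{S:pre} gives a Lagrangian formula for every weak solution. We deduce Theorem \ref{T1} in Section \ref{S:ex} and prove Theorem \ref{T2} in Section \ref{S:un}.

\smallskip
\noindent{\bf Part II.} Section \ref{S:mod} constructs a model flow in the unit disc with two stable states. Section \ref{S:non} obtains this model as a limit of \eqref{S} and proves Theorem \ref{T3}.

\section{Preliminary observations}\label{S:pre}
By \eqref{law}, $\pp$ is $C^1$ on the closed quadrant, and
\begin{equation}\label{Gam}
\nabla\pp=\Gamma\,(p^{1-1/\gamma^+},p^{1-1/\gamma^-}),\qquad U\cdot\nabla\pp=\Gamma p,
\end{equation}
where $\Gamma=(\alpha^+/\gamma^++\alpha^-/\gamma^-)^{-1}\in[\gamma^+,\gamma^-]$. Also $p\le1$ if and only if $|U|\le1$, and
\begin{equation}\label{pU}
p^{1/\gamma^-}\le|U|\le p^{1/\gamma^+}\qquad\text{for }p\ge1 .
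\end{equation}
We write $m=\{p\}$, $M(t)=\int_0^tm$ and $\vu=\K*p$. The kernel satisfies $|\nabla^l\K(z)|\le C_l|z|^{1-d-l}$, where $|\cdot|$ is the distance on the torus. Hence
\begin{equation}\label{pot}
\|\K*f\|_{L^\infty}\le C\|f\|_{L^1}^{1/d}\|f\|_{L^\infty}^{1-1/d}.
\end{equation}

On time intervals where $p$ is bounded, $\vu$ is a log-Lipschitz Sobolev field with bounded divergence. We then use the following standard facts \cite{DL}. The flow $\Phi(t,s,\cdot)$ from time $s$ to time $t$ is a homeomorphism, its Jacobian is $\exp\int_s^t(p-m)$, and along almost every trajectory
\begin{equation}\label{traj}
\dot U=-U(p-m),\qquad \dot p=-\Gamma p(p-m).
\end{equation}

\begin{lemma}\label{L:bd}
Let $U$ be a weak solution and $\varkappa=1/(2\gamma^-)$. For $0\le s<t\le s+1$,
\begin{equation}\label{bd}
\|p(t)\|_{L^\infty}\le\frac{e^{\gamma^-(M(t)-M(s))}}{t-s},\qquad M(t)-M(s)\le C(t-s)^\varkappa .
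\end{equation}
Moreover $\int_0^t\|\vu\|_{L^\infty}\le Ct^{\varkappa/d}$ for $t\le1$. The constants depend only on $\gamma^\pm$ and $\|U_0\|_{L^1}$.
\end{lemma}
\pf Let first $s>0$ and $z(t)=(t-s)\exp(-\gamma^-\int_s^tm)$, so that $z'\le1-\gamma^-mz$. By \eqref{Gam} and \eqref{pU}, the function $b=|U|(z-1/p)_+^2$ is $C^1$ in $U$ with bounded gradient. For positive times $U\in L^2_{t,x}$ and $\vu\in L^2_tH^1_x$, so we may renormalize \cite{DL}:
$$\frac d{dt}\int b\,dx=2\int|U|\,(z-1/p)_+\big[z'-\Gamma(1-m/p)\big]dx\le0 .$$
Since $b=0$ at time $s$, we get $p\le1/z$. In particular \eqref{traj} holds for $t>0$.

Let now $t$ be small and $E=\{p(t)\le t^{-1/2}\}$. By \eqref{pU} and conservation of mass, $|E|\ge1-\|U_0\|_{L^1}t^\varkappa$. Outside vacuum, \eqref{traj} gives $\frac d{dt}(1/p)\le\gamma^-$. Hence $p\le2t^{-1/2}$ on $(0,t]$ along the trajectories ending in $E$. The formula for the Jacobian yields
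$$1-\|U_0\|_{L^1}t^\varkappa\le\exp\Big(2t^{1/2}-\int_s^tm\Big),\qquad 0<s<t .$$
So $M(t)\le Ct^\varkappa$. Translation in time gives the second bound in \eqref{bd}, and we may let $s\to0$ in the first. Finally, \eqref{pot} and H\"older's inequality give $\int_{t/2}^t\|\vu\|_{L^\infty}\le CM(t)^{1/d}$, and we sum over dyadic intervals. $\Box$

\medskip
It follows that $Y(t,x)=\lim_{s\to0}\Phi(s,t,x)$ exists, uniformly in $x$. For $V\in[0,\infty)^2$ let $J(t,V)$ solve
\begin{equation}\label{J}
\dot J=J\big(\pp(V/J)-m\big),\qquad J(0)=1 .
\end{equation}
The function $p=\pp(V/J)$ satisfies \eqref{traj} and
\begin{equation}\label{Jp}
\tfrac d{dt}(Jp)=-(\Gamma-1)Jp\,(p-m).
\end{equation}
Since $p\le 1$ when $J\ge|V|$, we obtain
\begin{equation}\label{Jbd}
e^{-M(t)}\le J\le e^t(1+|V|),\qquad \max\{1,J\}\,\pp(V/J)\le e^{\gamma^-M(t)}\pp(V).
\end{equation}

\begin{lemma}\label{L:lag}
Every weak solution satisfies, for each $t>0$,
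\begin{equation}\label{lag}
U(t)=\frac{U_0}{J(t,U_0)}\circ Y(t),\qquad Y(t)_\#dx=J(t,U_0(y))\,dy .
\end{equation}
\end{lemma}
\pf Let $j_s$ be the Jacobian of $\Phi_s=\Phi(s,t,\cdot)$. Then $(\Phi_s)_\#(j_s\,dx)=dy$ and $U(t)=j_s\,U(s)\circ\Phi_s$. The function $s\mapsto e^{M(s)}j_s(x)$ is nondecreasing. So $j_s$ converges boundedly, as $s\to0$, to some $j_0\le e^{M(t)}j_s$, and $Y(t)_\#(j_0\,dx)=dy$.

On $E=\{j_0=0\}$ we have $U(t)\ne0$, because $j_0=e^{M(t)}$ in vacuum. But $|\Phi_s(E)|\to0$ and $U(s)\to U_0$ in $L^1$, so
$$\int_E|U(t)|=\int_{\Phi_s(E)}|U(s)|\to0 .$$
Thus $j_0>0$ a.e. The maps $\Phi_s$ converge uniformly and send $j_0\,dx$ to measures bounded by $e^{M(t)}dy$. Hence $U(s)\circ\Phi_s\to U_0\circ Y(t)$ in $L^1(j_0\,dx)$, and $U(t)=j_0\,U_0\circ Y(t)$. Consequently $s\mapsto j_s/j_0$ solves \eqref{J} with $V=U_0\circ Y(t)$. At $s=t$ this gives $1/j_0=J(t,U_0)\circ Y(t)$, and \eqref{lag} follows. $\Box$

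\begin{lemma}\label{L:m}
Two weak solutions with the same data have the same $m$ and the same $J$.
\end{lemma}
\pf Put $\nu=M_1-M_2$ and $e=\log(J_1/J_2)+\nu$. As $\pp(V/J)$ is nonincreasing in $J$, we have $\dot e=-c\,(e-\nu)$ and $e(0)=0$, with $c=c(t,V)\ge0$ locally bounded. Suppose that $\max_{[0,T]}|\nu|=|\nu(t)|>0$. Then
$$|e(t)|\le\big(1-e^{-\int_0^tc}\big)|\nu(t)|<|\nu(t)| .$$
So $J_1(t,V)-J_2(t,V)$ has the same strict sign for all $V$. This contradicts $\int J_i(t,U_0)\,dy=1$. $\Box$

\section{Sequential stability and existence of solutions}\label{S:ex}
We prove Theorem \ref{T1}. Part (i) is contained in Lemma \ref{L:bd}.

If $p_0\in L^1$, then \eqref{Jbd} and \eqref{lag} show that the functions $p(t)$, $t\le T$, are equi-integrable. This gives the continuity in time required in \eqref{class}. Integrating \eqref{Jp} gives
$$(\gamma^+-1)\int_0^T\!\!\int p^2\le\int p_0+\gamma^-\int_0^Tm^2<\infty,$$
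and (ii) follows.

We turn to (iii). By Lemma \ref{L:bd}, along a subsequence $M_n\to M$ locally uniformly, and $p_n\rightharpoonup\bar p$ weakly-$*$ on compact time intervals of $(0,\infty)$. On such intervals the $\vu_n$ are uniformly log-Lipschitz, so their flows converge uniformly to the flow of $\K*\bar p$. The last bound of Lemma \ref{L:bd} then gives $Y_n\to Y$ uniformly on $[0,T]\times\T^d$. Writing \eqref{J} as an equation for $e^{M_n}J_n$, we also see that $J_n\to J$ locally uniformly in $(t,V)$.

Let $t_n\to t$ in $[0,T]$. The measures $Y_n(t_n)_\#dx\le e^T(1+|U_0^n|)\,dy$ are uniformly absolutely continuous. By Lusin's theorem, $U_0^n\circ Y_n(t_n)\to U_0\circ Y(t)$ in measure. Hence
$$U^n(t_n)\to U(t):=\frac{U_0}{J(t,U_0)}\circ Y(t)\quad\text{in measure}.$$
The sequence is equi-integrable, because
$$\int_{\{|U^n(t_n)|>N\}}|U^n(t_n)|\,dx\le\int_{\{|U_0^n|>Ne^{-M_n(T)}\}}|U_0^n|\,dy .$$
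So it converges in $L^1$. As $t_n$ was arbitrary, $U^n\to U$ in $C([0,T];L^1)$. Then $\bar p=\pp(U)$, and $U$ is a weak solution.

For existence, truncate $R_0$ and $Q_0$ at height $n$ and add $1/n$. The theorem of \cite{BMZ}, applied on consecutive time intervals, gives weak solutions for these data, and (iii) applies. $\Box$

\section{Uniqueness of solutions}\label{S:un}
In this section constants depend only on $d$ and $\gamma^\pm$.

\subsection{Preliminaries}
Let $0\le p\le1$ and $\vu=\K*p$. For $j\ge0$ put
$$\rho_j=2^{-j},\qquad A_j=e^{\rho_j^2\Delta}\nabla\vu,\qquad W_j=\int_{\rho_j^2}^1e^{s\Delta}p\,\frac{ds}s .$$
Note that $0\le W_j\le2j$ and that $W_j$ is nondecreasing in $j$. Since $\Delta\vu=\nabla p$, we have $|\vu-e^{s\Delta}\vu|\le C\sqrt s$ and $|A_0|+|A_{j+1}-A_j|+\rho_j|\nabla A_j|\le C$. Therefore
\begin{equation}\label{inc}
|\vu(x)-\vu(x')|\le|x-x'|\Big(|A_j(x)|+C+C\Big|\log\frac{|x-x'|}{\rho_j}\Big|\Big).
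\end{equation}
Also $\|\nabla\vu\|_{BMO}\le C$, so the John--Nirenberg inequality \cite{St} gives, for $n\ge j$ and $H\ge0$,
\begin{equation}\label{JN}
\int_{B(x,2\rho_j)}\big(|A_n(x')-A_j(x)|-H\big)_+dx'\le C\rho_j^d\,e^{-cH}.
\end{equation}
At a fixed time we only know that $|A_j|\le C(1+j)$. The next lemma shows that its time average along a trajectory is at most of order $\sqrt{1+j}$.

\begin{lemma}\label{L:strain}
If $0\le p\le1$, $\vu=\K*p$ and $f:=\pt p+\vu\cdot\nabla p$ satisfies $|f|\le\gamma^-$, then
\begin{equation}\label{strain}
(\pt+\vu\cdot\nabla)W_j\ge|A_j|^2-C(1+j).
\end{equation}
\end{lemma}
\pf As $\vu$ is a gradient, $\vu\cdot\nabla p=\frac12\Delta|\vu|^2-|\nabla\vu|^2$ in distributions. Fix $(t,x)$ and put $k(s)=\frac12\big(e^{s\Delta}|\vu-\vu(x)|^2\big)(x)$. At this point,
$$(\pt+\vu(x)\cdot\nabla)e^{s\Delta}p=e^{s\Delta}f+e^{s\Delta}|\nabla\vu|^2-k'(s).$$
We integrate against $ds/s$, and integrate the last term by parts:
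$$(\pt+\vu\cdot\nabla)W_j=\frac{k(\rho_j^2)}{\rho_j^2}-k(1)+\int_{\rho_j^2}^1\Big(e^{s\Delta}f+e^{s\Delta}|\nabla\vu|^2-\frac{k(s)}s\Big)\frac{ds}s .$$
Now $2k(s)$ is the variance of $\vu$ under the Gaussian measure with centre $x$ and covariance $2s\,{\rm Id}$, plus $|e^{s\Delta}\vu-\vu|^2(x)\le Cs$. Bessel's inequality for the linear functions and the Gaussian Poincar\'e inequality give
$$s\,|e^{s\Delta}\nabla\vu|^2\le k(s)\le s\,e^{s\Delta}|\nabla\vu|^2+Cs .$$
These two bounds imply \eqref{strain}. $\Box$

\subsection{Propagation of the distance between two flows}
Let $U_1,U_2$ be weak solutions with the same data. Define
$$\delta(t)=\sup|X_1(t)-X_2(t)|,$$
where the supremum is over all integral curves $X_i$ of $\vu_i$ with $X_1(0)=X_2(0)$. This function is continuous, and $\delta(0)=0$.

By Lemmas \ref{L:lag} and \ref{L:m}, $Y_1(t)_\#dx=Y_2(t)_\#dx$. Gluing over this common image gives a probability measure $\pi_t$ on $\T^d\times\T^d$ with Lebesgue marginals, concentrated on $\{Y_1(t,x)=Y_2(t,x')\}$. For $\pi_t$-a.e.\ pair we have $|x-x'|\le\delta(t)$ and $U_1(t,x)=U_2(t,x')$. In particular
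\begin{equation}\label{diff}
\vv(t,z):=(\vu_2-\vu_1)(t,z)=\int\big[\K(z-x')-\K(z-x)\big]p_1(t,x)\,d\pi_t(x,x').
\end{equation}

\begin{prop}\label{P:stab}
There is $K\ge1$ with the following property. Suppose that $p_1,p_2\le\Lambda$ on $[t_0,t_1]\subset(0,\infty)$, that $\Lambda(t_1-t_0)\le1/K$, and that $\delta(t_0)\le e^{-L^2}$ with $L\ge2K$. Then $\delta\le e^{-(L-K)^2}$ on $[t_0,t_1]$.
\end{prop}
\pf We multiply time by $\Lambda$ and divide $p_i,\vu_i$ by $\Lambda$, so that $\Lambda=1$. By \eqref{traj}, Lemma \ref{L:strain} applies. The quantities $A_j,W_j$ refer to the first solution, and no constant $C$ depends on $K$ or $L$.

Put $\delta_0=e^{-L^2}$, and choose $n\le CL^2$ such that $r=\rho_n$ satisfies
$$\tfrac12\delta_0e^{KL}\le r\le\delta_0e^{KL}.$$
Since $r\le e^{-(L-K)^2}$, it is enough to prove $\delta\le r$.

\medskip
\noindent{\bf A majorant.} While $\delta\le r$, formula \eqref{diff} and the bound $|\nabla^2e^{r^2\Delta}\K(z)|\le C(r+|z|)^{-d-1}$ give $|e^{r^2\Delta}\nabla\vv|\le C$. We apply \eqref{inc} to $\vu_2$. For every pair of curves as above, $D=\max\{\delta_0,|X_1-X_2|\}$ then satisfies
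$$\dot D\le\Sigma(t,X_1)D+|\vv(t,X_1)|,\qquad \Sigma=|A_n|+C_0KL,$$
with a fixed constant $C_0$. Let $\omega\ge\delta_0$ be the continuous solution of
\begin{equation}\label{om}
(\pt+\vu_1\cdot\nabla)\omega=\Sigma\,\omega+|\vv|,\qquad\omega(t_0)=\delta_0 .
\end{equation}
We work on the maximal interval $[t_0,t_*]\subset[t_0,t_1]$ on which $\delta\le r$ and $\omega\le r$. There $|X_1-X_2|\le\omega(t,X_1)$. We shall show that $\omega\le r/2$ on this interval, which forces $t_*=t_1$.

\medskip
\noindent{\bf Local averages.} Fix a trajectory $x_0(t)$ of $\vu_1$, and a smooth nonincreasing $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$E_j(t)=\rho_j^{-d}\int\chi\big(|x-x_0(t)|/\rho_j\big)\,\omega^2\,dx\quad(0\le j\le n),\qquad E_{-1}=E_0 .$$
We claim that
\begin{equation}\label{loc}
\rho_j^{-d/2}\|\vv\|_{L^2(B(x_0,2\rho_j))}\le C\sum_{i=0}^jE_i^{1/2}.
\end{equation}
Where $|x-x_0|>4\rho_j$, the integrand in \eqref{diff} is at most $C\omega(x)|x-x_0|^{-d}$, and we sum over dyadic annuli. We test the remaining part of \eqref{diff} against a smooth field $F$. The scalar $\psi=\K*F$ satisfies $\|\nabla\psi\|_{L^2}\le C\|F\|_{L^2}$ and
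$$|\psi(x)-\psi(x')|\le C\omega(x)\big({\cal M}|\nabla\psi|(x)+{\cal M}|\nabla\psi|(x')\big)\qquad\pi_t\text{-a.e.},$$
where ${\cal M}$ is the maximal operator. Both marginals of $\pi_t$ are Lebesgue, so this part has $L^2$ norm at most $C\|\omega\|_{L^2(B(x_0,4\rho_j))}$. This proves \eqref{loc}.

We now differentiate $E_j$ using \eqref{om}. The derivative of the cut-off is controlled by \eqref{inc}. For the term $|A_n|\omega^2$ we use $\omega\le r$ and \eqref{JN} with $H=2KL/c$, noting that $r^2e^{-cH}\le\delta_0^2\le CE_j$. Since $E_j\le CE_{j-1}$, we get
\begin{equation}\label{Ej}
\dot E_j\le C\big(|A_j(x_0)|+KL\big)E_{j-1}+CE_j^{1/2}\sum_{i=0}^jE_i^{1/2}.
\end{equation}

\medskip
\noindent{\bf Weights.} Set
$$G_j=\frac{W_j(t,x_0(t))+j}L\in[0,CL],\qquad Z=\max_{0\le j\le n}e^{-G_j}E_j .$$
If $j$ attains the maximum, then $E_i\le e^{-(j-i)/L}E_j$ for $0\le i\le j$. So the last term of \eqref{Ej} is at most $CLE_j$. Together with \eqref{strain} this gives, for a.e.\ $t$,
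$$\dot Z\le\Big(C|A_j(x_0)|-\frac{|A_j(x_0)|^2}L+CKL+\frac{C(1+n)}L\Big)Z\le CKL\,Z .$$
As $Z(t_0)\le C\delta_0^2$ and $t_1-t_0\le1/K$, we obtain $E_j\le\delta_0^2e^{CL}$ for all $j\le n$.

\medskip
\noindent{\bf Pointwise bounds.} The trajectory $x_0$ was arbitrary. Thus \eqref{loc} gives $\|\vv\|_{L^2(B(x,2r))}\le r^{d/2}\delta_0e^{CL}$ for every $x$. We average $\vv$ over $B(x,\eta r)$, with $\eta=e^{-KL/d}$, and use its log-Lipschitz bound:
$$|\vv(x)|\le\eta^{-d/2}\delta_0e^{CL}+C\eta rL^2\le r\,e^{CL-KL/d}.$$
By \eqref{strain}, $\int|A_n|^2dt\le CL^2$ along every trajectory of $\vu_1$. Hence $\int\Sigma\,dt\le CL$, and \eqref{om} yields $\omega\le r\,e^{CL-KL/d}$. This is at most $r/2$ if $K$ is large. $\Box$

\subsection{Proof of Theorem \ref{T2}}
By Lemma \ref{L:bd} there is $T\le1$, depending only on the exponents and the mass, with $e^{\gamma^-M(T)}\le2$. For $t\le T$, formulas \eqref{bd}, \eqref{Jbd} and \eqref{lag} give
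$$p_i\le2/t,\qquad\|p_i(t)\|_{L^q}\le2\|p_0\|_{L^q}.$$
Let $q\to\infty$ along a sequence with $\|p_0\|_{L^q}\le e^{c_*q}$. Put $\Lambda=2e^{2c_*q}$ and $\eta=e^{-c_*q^2/4}$. Since $4>d$,
$$\|\K*(p_i1_{p_i>\Lambda})\|_{L^\infty}\le C\|p_i1_{p_i>\Lambda}\|_{L^4}\le C\Lambda\big(\|p_i\|_{L^q}/\Lambda\big)^{q/4}\le C\Lambda\eta .$$
We compare the parts $p_i1_{p_i\le\Lambda}$ through $\pi_t$. For $|z-z'|\le\delta$, splitting at $|z-x|=4\delta$ gives
$$\int|\K(z-x)-\K(z'-x')|\,d\pi_t\le C\delta\log(e/\delta).$$
Hence $\delta(t)\le C\Lambda\int_0^t(\delta\log(e/\delta)+\eta)$. By Osgood's lemma there is $b=b(d)>0$ such that, for large $q$,
$$\delta(1/\Lambda)\le e^{-L^2},\qquad L=b\sqrt{c_*}\,q .$$

For large $q$, at most $9Kc_*q$ consecutive intervals $[t,(1+\frac1{2K})t]$ cover $[1/\Lambda,T]$. Choose $c_*$ so that $9K^2c_*\le\frac12b\sqrt{c_*}$. Proposition \ref{P:stab} then applies on each of these intervals in turn, and gives $\delta\le e^{-L^2/4}$ on $[1/\Lambda,T]$. Letting $q\to\infty$ we get $\delta=0$, so $U_1=U_2$ on $[0,T]$. The common value at time $T$ is bounded and has the same mass, so the argument can be repeated indefinitely.

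The last statement is a standard category argument; compare \cite{Ga}. Consider the data having two solutions at distance at least $1/k$ in $C([0,k];L^1)$. They form a closed set by Theorem \ref{T1}(iii). This set contains no bounded data, so it is nowhere dense. $\Box$

\section{A model problem in the disc}\label{S:mod}
\subsection{Explanation of the strategy}
From now on $d=2$. The case $d=3$ of Theorem \ref{T3} follows by taking functions independent of $x_3$.

When $\gamma^\pm$ are close to $1$, concentrated pressure spreads as an almost round disc in which $p\approx1/t$. We surround the origin with fluid at lower pressure, which the disc absorbs at a prescribed rate. In the frame of the disc the motion is slow. Fluid $+$ expands slightly faster than fluid $-$, and so acts as a source. We choose the inflow so that a drop of fluid $+$ can occupy either of two positions, and in each case steers the incoming fluid $+$ to its own position.

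Let $B$ be the open unit disc. The data of the model are:
\begin{itemize}
\item an inflow $g(s,\vartheta)\ge0$ on $\partial B$, which is $S$-periodic and piecewise constant in $s$, and smooth in $\vartheta$; we put $\bar g=\int_{\partial B}g$;
\item an $S$-periodic union $I_+$ of intervals, during which the inflow consists of fluid $+$;
\item an $S$-periodic solution $a(s)\in(0,\pi)$ of
\begin{equation}\label{a}
a'=-ka+\bar g\,1_{I_+},\qquad k=(\bar g+a)/\pi-1 .
\end{equation}
\end{itemize}
Let $\vv_g$ be the gradient field with constant divergence in $B$ and normal component $-g$. With $c^*=c/|c|^2$, put
$$\N(z,c)=\frac1{2\pi}\Big(\frac{z-c}{|z-c|^2}+\frac{z-c^*}{|z-c^*|^2}-z\Big).$$
This is the gradient field with divergence $\delta_c-1/\pi$ that is tangent to $\partial B$. Since $|\N|\le C/|z-c|$,
\begin{equation}\label{Nb}
\Big|\int_B\N(z,c)f(c)\,dc\Big|\le C\|f\|_{L^1}^{1/2}\qquad\text{for }0\le f\le1 .
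\end{equation}

A \emph{model solution} is a weakly-$*$ continuous $\alpha:[0,S]\to L^\infty(B)$ with $0\le\alpha\le1$, $\int_B\alpha(s)=a(s)$ and
\begin{equation}\label{model}
\partial_s\alpha+\Div(\alpha\vv)=-k\alpha\ \text{ in }{\cal D}'((0,S)\times B),\qquad\vv=\vv_g+\int_B\N(\cdot,c)\alpha(c)\,dc .
\end{equation}
Then $\Div\vv=\alpha-1-k$, and $\vv$ is log-Lipschitz on $\overline B$. Its flow $\Psi$ from $s'$ to $s>s'$ maps $B$ into $B$, and backward trajectories can leave $B$ only through the support of $g$. By uniqueness for the continuity equation,
$$\alpha(s)=e^{-\int_{s'}^sk}\,\Psi_\#\alpha(s')\quad\text{on }\Psi(B).$$
Comparing masses with \eqref{a}, we see that $\alpha(s)=0$ outside $\Psi(B)$ if $(s',s)$ does not meet $I_+$. Thus new mass enters only during $I_+$.

\subsection{Two stable states}
\begin{prop}\label{P:switch}
One can choose the data of the model, with $\kappa:=\int_0^Sk>0$, two disjoint convex sets $H_1,H_2\subset B$ of area larger than $a(0)$, and $0<\eta<a(0)/3$, such that for $i=1,2$ and every model solution
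$$\int_{B\setminus H_i}\alpha(0)\le\eta\quad\Longrightarrow\quad\int_{B\setminus H_i}\alpha(S)\le e^{-\kappa}\eta .$$
\end{prop}
\pf We use two kinds of fields $\vv_g$. The first is ${\bf b}_e(z)=e-z$ with $|e|\le1$, for which $g=1-e\cdot z\ge0$. For the second, take a unit vector $\nu$ and orthonormal coordinates $(x,y)$ with $x=z\cdot\nu$, and put
$${\bf f}_\nu=\Big(x\big(\tfrac19-\tfrac14x^2+\tfrac34y^2\big),\ y\big(-\tfrac{17}9+\tfrac34x^2-\tfrac14y^2\big)\Big).$$
This is a gradient field with divergence $-16/9$ and $g=\frac5{36}+2y^4>0$. Along its flow $y$ decays exponentially. The trajectories therefore converge to $\pm\frac23\nu$, uniformly on compact subsets of $\overline B\cap\{\pm x>0\}$.

\medskip
\noindent{\bf Geometry.} Let $e_2=(0,1)$ and
$$z_*=(-\tfrac12,\tfrac12),\qquad c_1=(0,\tfrac12-b),\qquad c_2=(\tfrac12,\tfrac12+b).$$
Put $\N_i=\N(z_*,c_i)$ and
$$\nu=\frac{c_2-c_1}{|c_2-c_1|},\qquad r_0=\tfrac34|c_2-c_1|,\qquad\bar c=\frac{c_1+c_2}2,\qquad e=\frac{\bar c}{1-r_0}.$$
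For $b=0$ we compute
$$e_2\cdot(\N_1-\N_2)=\frac1{2\pi}\Big(-\frac35+\frac15\Big),\qquad|e|=\frac2{\sqrt5},\qquad|z_*-\bar c|=2r_0 .$$
So we can fix a small $b>0$ for which
\begin{equation}\label{sign}
e_2\cdot(\N_1-\N_2)<-\tfrac1{20},\qquad|e|<1,\qquad|z_*-\bar c|>r_0,\qquad\nu\cdot e_2>0 .
\end{equation}
Let $\phi>0$ be small; constants below do not depend on it. Set $a(0)=\phi$, $\eta=\phi^5$, $z_\phi=z_*-\frac\phi2(\N_1+\N_2)$ and
$$H_1=B\cap\{z_2<\tfrac12-\tfrac\phi{50}\},\qquad H_2=B\cap\{z_2>\tfrac12+\tfrac\phi{50}\}.$$

\medskip
\noindent{\bf The inflow phase.} Apply the following fields in turn.
\begin{enumerate}
\item ${\bf b}_{-e_2}$ for time $\log\frac32$. This sends the line $z_2=\frac12$ to the line $z_2=0$.
\item ${\bf f}_{e_2}$ for a long time. This brings $H_1,H_2$ close to $-\frac23e_2$ and $\frac23e_2$.
\item ${\bf f}_\nu$ for a long time. This brings them close to $-\frac23\nu$ and $\frac23\nu$.
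\item ${\bf b}_e$ for time $\log(1/r_0)$. This is the map $z\mapsto\bar c+r_0z$.
\end{enumerate}
If the long times are long enough, the composition sends $\overline H_i$ into the open ball $B(c_i,\phi^2)$, and its constant Jacobian is less than $\phi$.

By \eqref{sign}, the trajectory ending at $z_\phi$ enters $B$ during step 4, at some $w\in\partial B$. At that moment we interrupt step 4 and insert a short interval $I_+$, on which $g\not\equiv0$ is supported in a short arc around $w$. We choose first the arc and then the interval short enough. For the flow of $\vv_g$, and with $k$ replaced by $\bar g/\pi$ in \eqref{a}, the following then hold at the end of step 4, with room to spare:
\begin{itemize}
\item[(a)] $H_i$ has been sent into $B(c_i,\phi^2)$;
\item[(b)] the points which entered during $I_+$ lie in $B(z_\phi,\phi^2)$;
\item[(c)] $a<\phi^2$, and the source term accounts for a fraction less than $\phi^4$ of $a$.
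\end{itemize}
Now speed up the whole sequence, increasing $g$ accordingly, so that it occupies a time interval $[0,h]$. The quantities $\vv-\vv_g$ and $k-\bar g/\pi$ are bounded independently of $h$. By Gronwall's lemma, (a)--(c) hold for every model solution once $h$ is small.

\medskip
\noindent{\bf The waiting phase.} After time $h$ let $g=0$. Then $a'=a(1-a/\pi)$, and we define $S$ by $a(S)=\phi$. By \eqref{a}, $\kappa=\int_0^S1_{I_+}\bar g/a>0$. By (c),
$$\int_h^Sa\,ds=\phi+O(\phi^2),\qquad\int_h^S\sqrt a\,ds\le C\sqrt\phi .$$
So, by \eqref{Nb}, no point moves by more than $C\sqrt\phi$ during $[h,S]$.

Split $\alpha$ into the main part, which started in $H_i$, the stray part, which started in $B\setminus H_i$, and the new part. The last two have total mass at most $2\phi^4a(s)$. The main part stays in $B(c_i,C\sqrt\phi)\subset H_i$. The new part therefore moves with velocity
$$a\,\N_i+O\big(a\sqrt\phi+\phi^2\sqrt a\big).$$
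It ends at
$$z_\phi+\phi\,\N_i+O(\phi^{3/2})=z_*-(-1)^i\tfrac\phi2(\N_1-\N_2)+O(\phi^{3/2}),$$
which lies in $H_i$ by \eqref{sign}. Only the stray part can end outside $H_i$, and its mass has been multiplied by $e^{-\kappa}$. $\Box$

\section{Non-uniqueness of solutions to system \eqref{S}}\label{S:non}
We fix the data given by Proposition \ref{P:switch} and write
$$1/\gamma^-=1-\ep,\qquad1/\gamma^+=1-\theta\ep .$$
We must treat all sufficiently small $\ep,\theta>0$. Below, $o(1)$ refers to $(\ep,\theta)\to0$, and $O(\ep^\infty)$ means smaller than any power of $\ep$. All bounds are uniform in time, in $\theta$, and in the indices $i,j$ of the approximation.

\subsection{Initial data and approximate solutions}
For $t\le T:=e^{-1/\ep}$ put
$$\tau=\log t,\qquad s=1+\ep\tau\le0,\qquad\E_*(s)=\exp\int_0^sk,\qquad\ell_*=\sqrt{t\,\E_*}.$$
The function $\E_*$ is comparable to $e^{\kappa s/S}$, and $\ell_*$ increases from $0$ to $\sqrt T$. For $0<|y|\le\sqrt T$ let $t_y$, $\tau_y$, $s_y$ denote the moment at which $\ell_*=|y|$. Define
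\begin{equation}\label{data}
p_0(y)=2\ep\,g(s_y,y/|y|)/t_y,
\end{equation}
and $p_0=0$ elsewhere on $\T^2$. At $y$ we place pure fluid $+$ if $s_y\in I_+$, and pure fluid $-$ otherwise. This defines $U_0$. In the coordinates $(s_y,\vartheta)$,
\begin{equation}\label{feed}
p_0\,dy=(1+\ep k)\,\E_*\,g\,ds\,d\vartheta .
\end{equation}
Since $\kappa>0$, the energy is finite. Both masses are positive, and $U_0$ is bounded away from the origin.

Let $t_j$ correspond to $s=-jS$. Fix $\Omega_i\subset H_i$ of area $a(0)$. We modify $U_0$ in the \emph{core} $\ell_*(t_j)B$. On $\ell_*(t_j)\Omega_i$ we put pure fluid $+$ at pressure $1/(\gamma^+t_j)$, and on the rest of the core pure fluid $-$ at pressure $1/(\gamma^-t_j)$. These data are bounded. They converge to $U_0$ in $L^1$ as $j\to\infty$, because the integral of the pressure over the core is at most $\pi\E_*(-jS)$. Let $U^{i,j}$ be the solution which takes them at time $t_j$. We study it on $[t_j,T]$ and drop the indices.

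\subsection{Uniform estimates}
Each particle consists of one fluid, so it carries a constant $\gamma=\Gamma\in\{\gamma^+,\gamma^-\}$; in vacuum we take $\gamma^-$. By \eqref{Jp}, $m'\le m^2$, hence $m\le C$. Put $P=tp$ and $D=1-\gamma P$. By \eqref{traj},
\begin{equation}\label{D}
\frac{dD}{d\tau}=-\gamma P\,(D+\gamma tm).
\end{equation}
Initially $D\ge0$, so $\gamma P\le1+O(\ep^\infty)$. By \eqref{pot}, the fluid stays in $\{|x|\le C\sqrt T\}$. In $\{|x|<1/8\}$ we have $\vu=\K_0*p+O(1)$, where $\K_0(x)=x/(2\pi|x|^2)$.

The \emph{age} of the particle that starts at $y$ is $\tau-\tau_y$, except that core particles have age $+\infty$. With $\Lambda=\log(1/\ep)$, we call a particle \emph{remote}, \emph{young} or \emph{old} according as its age is below $-\Lambda$, in $[-\Lambda,\Lambda]$, or above $\Lambda$. Outside the core, $p\le2p_0(y)$ gives $P\le C\ep e^{\rm age}$. Hence, by \eqref{Jp}, the quantity $p\,dx$ carried by a particle changes only by a factor $1+O(\ep)$ before it becomes old.

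Let $\pi\E_\pm$ be the integral of $\gamma p$ over the old particles of fluid $\pm$, and let $\E=\E_++\E_-$. Initially $\E=\E_*$. By \eqref{Jp}, the contribution of an old particle decays at a rate at most $C$ per unit of $s$, and never grows by more than a factor $2$. By \eqref{feed}, new contributions arrive at a rate comparable to $(\E_*\bar g)(s-\ep\Lambda)$. Therefore
$$C^{-1}\E_*\le\E\le C\E_*,\qquad k_\ep:=\partial_s\log\E=O(1).$$

We now use the variable $\xi=x/\ell$, where $\ell=\sqrt{t\E}$. Since $t/\ell=O(\ep^\infty)$, the velocity $\vV=d\xi/d\tau$ is a gradient field satisfying
$$\vV=\K_0*P-\tfrac12(1+\ep k_\ep)\xi+O(\ep^\infty),\qquad\Div\vV=P-1-\ep k_\ep-tm .$$
Let $n_\pm$ be the restriction of $\gamma P$ to the old particles of fluid $\pm$, and $n=n_++n_-$. Then $\int n\,d\xi=\pi$, and initially $n=1_B$. Put $\beta=\theta$ in fluid $+$ and $\beta=1$ in fluid $-$. Equation \eqref{Jp} becomes
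\begin{equation}\label{n}
\partial_\tau n_\pm+\Div(n_\pm\vV)=-\ep\big(k_\ep+\beta n+O(\ep^\infty)\big)n_\pm+\sigma_\pm .
\end{equation}
The measures $\sigma_\pm$ are carried by the particles of age $\Lambda$, and vanish while $s<-jS+\ep\Lambda$. Afterwards, in terms of the initial angle $\vartheta$ of these particles,
\begin{equation}\label{sig}
\sigma_\pm=\ep\,(1+O(\ep))\,\E(s)^{-1}(\E_*g_\pm)(s-\ep\Lambda,\vartheta)\,d\vartheta,
\end{equation}
where $g_+=g1_{I_+}$ and $g_-=g-g_+$. We put $\sigma=\sigma_++\sigma_-$.

On the particles with age in $[b-1,b]$, $b\le\Lambda$, we have $P\le C\ep e^b$ and $\int P\,d\xi\le C\ep e^{C\ep|b|}$. We apply \eqref{pot}, which also holds for $\K_0$, and sum over $b$. The remote particles generate a field $O(\ep^{3/2})$. The restriction $P_{\rm y}$ of $P$ to the young particles satisfies
\begin{equation}\label{young}
\|P_{\rm y}\|_{L^1}\le C\ep\Lambda,\qquad\|\K_0*P_{\rm y}\|_{L^\infty}\le C\sqrt\ep .
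\end{equation}
In particular $|\K_0*P|\le C$. With $\vV_0=\K_0*1_B-\xi/2=-\frac12\xi(1-|\xi|^{-2})_+$ we get
\begin{equation}\label{V}
\vV=\vV_0+\K_0*(n-1_B)+\K_0*(P_{\rm y}-\ep\beta n)-\tfrac\ep2k_\ep\xi+O(\ep^{3/2}).
\end{equation}

\begin{lemma}\label{L:disc}
For small $\ep$ we have $\|n-1_B\|_{L^1}\le\ep^{3/5}$ and ${\rm supp}\,n\subset2\overline B$. Young and remote particles satisfy $|\xi|\ge1-\ep^{2/9}$. Particles of age $\Lambda$ satisfy $|\xi-y/|y||\le\ep^{2/9}$.
\end{lemma}
\pf By continuity in time we may assume $\|n-1_B\|_{L^1}\le\ep^{1/2}$. Then \eqref{V} gives
\begin{equation}\label{V0}
\vV=\vV_0+O(\ep^{1/4})\qquad\text{for }|\xi|\le C\ep^{-1/2}.
\end{equation}

\noindent{\it Trajectories.} Since $|\vu|\le C\ell/t$ and $\partial_\tau\log\ell\ge1/3$, each particle satisfies $\xi=y/\ell+O(1)$. So remote particles have $|\xi|\ge c\ep^{-1/2}$. At the first moment at which a particle is young, which may be $t_j$, we have
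$$1\le|\xi|^2\le Ce^{-{\rm age}},\qquad\xi/|\xi|=y/|y|+O(\sqrt\ep).$$
The field $\vV_0$ is the gradient of a concave function, so its flow does not increase distances. While young, the particle therefore stays within $C\ep^{1/4}\Lambda$ of a trajectory of $\vV_0$. That trajectory is radial, and $|\xi|^2-1\ge0$ decays along it like $e^{-\tau}$. This proves the last two assertions. Old particles cannot leave $2B$, by \eqref{V0}.

\smallskip
\noindent{\it Second moment.} Let
$${\cal X}=\int n|\xi|^2d\xi-\frac\pi2=\int(n-1_B)(|\xi|^2-1)\,d\xi .$$
As $0\le n\le1+O(\ep^\infty)$, we have ${\cal X}\ge c\|n-1_B\|_{L^1}^2-O(\ep^\infty)$. By symmetry, $2\int n\,\xi\cdot\K_0*n=\pi/2$. Testing \eqref{n} with $|\xi|^2-1$ thus gives
\begin{align*}
\partial_\tau{\cal X}={}&-(1+2\ep k_\ep){\cal X}+\int(P_{\rm y}-\ep\beta n)\psi\,d\xi\\
&+\int(1-|\xi|^2)(\ep\beta n^2d\xi-d\sigma)+O(\ep^{3/2}),
\end{align*}
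where $\psi(\xi')=2\int n(\xi)\,\xi\cdot\K_0(\xi-\xi')\,d\xi$. For $n=1_B$, integration by parts gives $\psi=(1-|\xi|^2)_+$. Hence in general $\psi=(1-|\xi|^2)_++O(\ep^{1/4})$.

It follows that the two terms containing $\beta$ have sum at most $C\ep^{5/4}$. By the first step and \eqref{young}, the terms with $P_{\rm y}$ and $\sigma$ are $O(\ep^{11/9}\Lambda)$. Since ${\cal X}=0$ initially, ${\cal X}\le C\ep^{11/9}\Lambda$ at all times. As $11/18>3/5$, the lemma follows. $\Box$

\medskip
The lemma gives $\int n_-^2=\int n_-+o(1)$. Integrating \eqref{n} in $\xi$, we find
$$\pi\E_+'=(\E_*\bar g_+)(s-\ep\Lambda)+o(\E_*),\qquad\pi\E_-'=-\pi\E_-+(\E_*\bar g_-)(s-\ep\Lambda)+o(\E_*),$$
with no source term while $s<-jS+\ep\Lambda$. By \eqref{a}, the functions $a\E_*/\pi$ and $(1-a/\pi)\E_*$ solve these equations without delay or error, and have the same initial values as $\E_\pm$. Since $\int_{-\infty}^s\E_*\le C\E_*(s)$, we conclude that
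\begin{equation}\label{mass}
\E=(1+o(1))\,\E_*,\qquad\int n_+\,d\xi=a(s)+o(1).
\end{equation}

We also need an interior bound: for each $r<1$ and all small $\ep$,
\begin{equation}\label{divV}
\|\Div\vV\|_{L^2(rB)}\le C\ep .
\end{equation}
Indeed, by \eqref{V0}, a particle in $rB$ has been in $B$ either for a $\tau$-time $c(1-r)\ep^{-1/4}$, or since the start, when it had $D=0$. By \eqref{D}, along the flow
$$\tfrac d{d\tau}(D\,d\xi)=\big(-(1+O(\ep))D+O(\ep^\infty)\big)d\xi .$$
So $\int_{rB}|D|=O(\ep^\infty)$. Since $D$ is bounded and $\Div\vV=-D+O(\ep)$, we get \eqref{divV}.

\subsection{Compactness argument}
\begin{lemma}\label{L:lim}
Take any sequence of solutions $U^{i,j}$ with $(\ep,\theta)\to0$. For each, choose a period $[-lS,(1-l)S]$ with $1\le l\le j$, and translate it to $[0,S]$. Then, along a subsequence, $n_+(s)\rightharpoonup\alpha(s)$ weakly-$*$ for every $s\in[0,S]$, where $\alpha$ is a model solution.
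\end{lemma}
\pf Let $\alpha$ be a weak-$*$ limit of $n_+$ in space and time. It vanishes outside $B$, takes values in $[0,1]$, and has mass $a(s)$. Let $\vv$ be the corresponding field in \eqref{model}. By \eqref{sig}, \eqref{mass} and Lemma \ref{L:disc}, $k_\ep\rightharpoonup k$, and $\sigma/\ep$ converges to the measure $g\,ds\,d\vartheta$ on $[0,S]\times\partial B$. The difficulty is that we have no bound on $\vV/\ep$.

\medskip
\noindent{\bf Decomposition of the velocity.} Fix a disc $B'\Subset B$ and a radial mollifier $\chi_h$ of small radius $h$. Write $\vV^h=\chi_h*\vV$. We have $\chi_h-\delta_0=\Delta G_h$, where $\delta_0$ is the Dirac mass, $G_h$ is supported in $\{|\xi|\le h\}$ and $\|\nabla G_h\|_{L^1}\le Ch$. Since $\vV$ is a gradient, $\vV^h-\vV=\nabla G_h*\Div\vV$. So \eqref{divV} gives
\begin{equation}\label{moll}
\|\vV^h-\vV\|_{L^2(B')}\le Ch\ep .
\end{equation}

For $z\in B'$ and a unit vector $e$, let $\zeta$ be the mean-zero solution of
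$$\Delta\zeta=\Div\big(e\,\chi_h(z-\cdot)\big)\ \text{ in }B,$$
with zero normal derivative. Every gradient field ${\bf w}$ satisfies $e\cdot{\bf w}^h(z)=\int_B{\bf w}\cdot\nabla\zeta$. Extend $\zeta$ to be constant on rays outside $B$. Then $\nabla\zeta$ is Lipschitz and $\vV_0\cdot\nabla\zeta=0$.

We claim that $\int(n-1_B)\vV\cdot\nabla\zeta=O_h(\ep^{11/10})$. With $f=n-1_B$, the second term of \eqref{V} contributes
$$\frac12\iint f(\xi)f(\xi')\,\K_0(\xi-\xi')\cdot\big(\nabla\zeta(\xi)-\nabla\zeta(\xi')\big)=O_h(\ep^{6/5}).$$
The later terms of \eqref{V} are $O(\sqrt\ep)$ on $2B$, which proves the claim. Testing \eqref{n} with $\zeta$ now gives
$$\frac{e\cdot\vV^h(z)}\ep=\partial_s\int(n-1_B)\zeta+\int(k_\ep+\beta n)n\zeta-\frac1\ep\int\zeta\,d\sigma+O_h(\ep^{1/10}).$$
The same estimates hold for the derivatives in $z$. Thus
\begin{equation}\label{dec}
\vV^h/\ep=\partial_s\Xi+{\bf w}_\ep,\qquad\|\Xi\|_{C^1(B')}\le C_h\ep^{3/5},\qquad\|{\bf w}_\ep\|_{C^1(B')}\le C_h .
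\end{equation}
Since $n\to1_B$ strongly and $\beta n^2\rightharpoonup1_B-\alpha$, the weak limit of $e\cdot{\bf w}_\ep(z)$ is
$$\int_B(k+1-\alpha)\zeta-\int_{\partial B}g\zeta=\int_B\vv\cdot\nabla\zeta=e\cdot\vv^h(z).$$

\medskip
\noindent{\bf Passage to the limit.} Let $\varphi\in C_c^\infty(B')$ and $0\le s_1<s_2\le S$. The source $\sigma$ vanishes on $B'$. By \eqref{young}, \eqref{V} and Lemma \ref{L:disc}, $\|\vV\|_{L^1(B)}\le C\ep^{3/5}$. Testing the equation for $n_+$ with $\Xi\cdot\nabla\varphi$ therefore gives
$$\int_{s_1}^{s_2}\!\!\int n_+\,\partial_s\Xi\cdot\nabla\varphi=O_h\big(\ep^{3/5}+\ep^{-1}\ep^{6/5}\big)=O_h(\ep^{1/5}).$$
Testing it with $\varphi$, and using \eqref{moll} and \eqref{dec}, we obtain for fixed $h$
$$\Big[\int n_+\varphi\Big]_{s_1}^{s_2}=\int_{s_1}^{s_2}\!\!\int n_+\big({\bf w}_\ep\cdot\nabla\varphi-k_\ep\varphi\big)+O\big(h(s_2-s_1)\big)+o(1).$$
So the functions $s\mapsto\int n_+\varphi$ are uniformly Lipschitz up to an error $o(1)$. Hence $n_+(s)\rightharpoonup\alpha(s)$ uniformly in $s$, and $\alpha$ is weakly-$*$ continuous. As ${\bf w}_\ep$ is bounded in $C^1(B')$, we can pass to the limit in both products. Letting $h\to0$ afterwards gives \eqref{model}. $\Box$

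\subsection{Proof of Theorem \ref{T3}}
For all sufficiently small $\ep$ and $\theta$, and for all $i,j$, the inequality
\begin{equation}\label{state}
\int_{B\setminus H_i}n_+\,d\xi\le\eta
\end{equation}
passes from the beginning of each period to its end. Otherwise Lemma \ref{L:lim} would produce a model solution contradicting Proposition \ref{P:switch}. The integral in \eqref{state} is zero at $t=t_j$, so \eqref{state} holds at $t=T$.

Consider the functional
$${\cal I}(U)=\gamma^+\int_{\sqrt T\,H_1}R(T,x)^{\gamma^+}dx .$$
At $t=T$, \eqref{mass} gives $\E=1+o(1)$ and $\ell=(1+o(1))\sqrt T$. Using $\gamma P\le2$, \eqref{young} and the absence of remote particles from $2B$, we get ${\cal I}(U^{i,j})=\int_{H_1}n_+\,d\xi+o(1)$. By \eqref{mass}, \eqref{state} and Lemma \ref{L:disc}, uniformly in $j$,
$${\cal I}(U^{1,j})\ge a(0)-\eta-o(1),\qquad{\cal I}(U^{2,j})\le\eta+o(1).$$
We fix any $\ep,\theta$ so small that these two values differ by at least $a(0)/4$.

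Let $j\to\infty$. By Theorem \ref{T1}(iii), along a subsequence $U^{i,j}(t_j+\cdot)$ converges in $C([0,T];L^1)$ to a weak solution $U^i$ with data $U_0$. Since $t_j\to0$, we have $U^{i,j}(T)\to U^i(T)$ in $L^1$, and these functions are uniformly bounded. Hence
$${\cal I}(U^1)-{\cal I}(U^2)\ge a(0)/4 .$$
Both solutions satisfy \eqref{class} by Theorem \ref{T1}(ii). $\Box$

\begin{thebibliography}{99}
\bibitem{BLL} A. L. Bertozzi, T. Laurent, F. L\'eger. Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions. {\it Math. Models Methods Appl. Sci.} 22 (2012), 1140005.
\bibitem{BMZ} D. Bresch, P. B. Mucha, E. Zatorska. Finite-energy solutions for compressible two-fluid Stokes system. {\it Arch. Ration. Mech. Anal.} 232 (2019), 987--1029. arXiv:1709.03922.
\bibitem{DL} R. J. DiPerna, P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. {\it Invent. Math.} 98 (1989), 511--547.
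\bibitem{Ga} L. Galeati. The 2D Euler equations are well-posed for generic initial data in $L^2$. arXiv:2604.14100.
\bibitem{JS} H. Jia, V. \v Sver\'ak. Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space? {\it J. Funct. Anal.} 268 (2015), 3734--3766.
\bibitem{LLPZ} Y. Li, M. Luk\'a\v cov\'a-Medvid'ov\'a, M. Pokorn\'y, E. Zatorska. Weak--strong uniqueness for bi-fluid compressible system with algebraic closure. arXiv:2602.15970.
\bibitem{Lions} P.-L. Lions. {\it Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models.} Oxford University Press, 1998.
\bibitem{Lo} G. Loeper. Uniqueness of the solution to the Vlasov--Poisson system with bounded density. {\it J. Math. Pures Appl.} 86 (2006), 68--79.
\bibitem{NP} A. Novotn\'y, M. Pokorn\'y. Weak solutions for some compressible multicomponent fluid models. {\it Arch. Ration. Mech. Anal.} 235 (2020), 355--403.
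\bibitem{PV} L. Pescatore, A. Violini. Uniqueness of solutions to the 2D compressible Navier--Stokes equations for bounded densities. arXiv:2610.18178.
\bibitem{SV} S. Serfaty, J. L. V\'azquez. A mean field equation as limit of nonlinear diffusions with fractional Laplacian operators. {\it Calc. Var. Partial Differential Equations} 49 (2014), 1091--1120.
\bibitem{St} E. M. Stein. {\it Harmonic Analysis.} Princeton University Press, 1993.
\bibitem{Sz} M. Szlenk. Weak solutions for the Stokes system for compressible fluids with general pressure. {\it J. Differential Equations} 312 (2022). arXiv:2103.08726.
\bibitem{VWY} A. Vasseur, H. Wen, C. Yu. Global weak solution to the viscous two-fluid model with finite energy. {\it J. Math. Pures Appl.} 125 (2019), 247--282.
\bibitem{VZ} A. F. Vasseur, E. Zatorska. Stability of measurable equilibria for compressible two-fluid systems. arXiv:2612.04248.
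\bibitem{Vi} M. Vishik. Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid. Part I. arXiv:1805.09426.
\bibitem{Wen} H. Wen. On global solutions to a viscous compressible two-fluid model with unconstrained transition to single-phase flow in three dimensions. {\it Calc. Var. Partial Differential Equations} 60 (2021). arXiv:1902.05190.
\bibitem{Yu} V. I. Yudovich. Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid. {\it Math. Res. Lett.} 2 (1995), 27--38.
\end{thebibliography}
\end{document}
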